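\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\bdy{\partial}
\def\L{\Lambda}

\begin{document}

\title[]{Polynomially convex domains and polyhedra in $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Up to wedge sum with circles, the homotopy types of polynomially convex
strictly pseudoconvex domains in $\C^2$ are exactly those of exteriors of
ribbon disks in the $4$-ball. Each of these types is also represented by a
$2$-complex $X$ for which the Banach algebra $C(X)$ has two generators.
\end{abstract}

\maketitle
\setcounter{section}{-1}
\section{Introduction}

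A polynomially convex strictly pseudoconvex domain $W\subset\C^n$ has handles
of index at most $n$ and satisfies $H_n(W;G)=0$ for every abelian group $G$
\cite{an}. Cieliebak and Eliashberg \cite{ce2} proved that for $n\geq3$ there
is no other topological restriction. Their theorem leaves open the case $n=2$.
Examples in that dimension come from exteriors of regular Lagrangian disks, by
combining \cite[Theorem 1.5]{ce2} with the constructions of \cite{cet}.

We solve the problem for $n=2$ at the level of homotopy types, up to wedge sum
with circles. Every exterior of ribbon disks is homotopy equivalent to a
polynomially convex domain in $\C^2$, and every such domain has the homotopy
type of a ribbon disk exterior once enough $1$-handles are attached to it. We
do not obtain a classification up to diffeomorphism.

The same answer holds for polynomially convex $2$-complexes on which
polynomials are dense, provided that each $2$-cell has a smooth point. Vodovoz
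and Zaidenberg \cite{vz} showed that $C(X)$ has three generators for every
finite $2$-complex $X$. We show that two suffice for the dunce hat, for the
Wirtinger complex of any knot, and for every labelled oriented tree complex. It
follows that the asphericity conjecture for ribbon disk exteriors, an open case
of Whitehead's conjecture, is equivalent to a statement about polynomial
approximation in two variables.

\section{Preliminaries}

\subsection{Polynomial convexity}

For a compact set $K\subset\C^2$ let $\widehat K$ be its polynomial hull, and
let $P(K)$ be the closure of the polynomials in $C(K)$. If $P(K)=C(K)$ then
$\widehat K=K$. The Banach algebra $C(X)$ has two generators iff $X$ is
homeomorphic to such a set $K$. A {\em domain} will be a compact connected
$4$-dimensional submanifold of $\C^2$ with smooth strictly pseudoconvex
boundary. We abbreviate plurisubharmonic to psh, and use the following facts.

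\begin{itemize}
\item[(P1)] Sublevel sets of psh exhaustion functions of $\C^2$ are
polynomially convex. Every polynomially convex compact set is the zero set of a
smooth psh exhaustion function $\rho\geq0$ \cite[Theorem 1.3.8]{st}. Every
polynomially convex domain is a regular sublevel set of a strictly psh Morse
function which is a positive multiple of $|z|^2$ at infinity
\cite[Section 3.1]{ce2}.

\item[(P2)] (Rossi's local maximum principle; see \cite{ro}.) Let
$V\subset\widehat K\setminus K$ be nonempty and open in $\widehat K$. A
continuous psh function defined near $\overline V$ attains its maximum over
$\overline V$ on the boundary of $V$ in $\widehat K$.

\item[(P3)] Let $E$ be a finite union of compact smooth Legendrian arcs in a
regular level set of a strictly psh exhaustion function. Then $P(E)=C(E)$.
Indeed $E$ is a peak-interpolation set for the sublevel set by \cite{ru}, and
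the algebra of the sublevel set is generated by the polynomials.

\item[(P4)] \cite{opw} Let $K$ be polynomially convex, and let $K_0\subset K$
be a closed subset such that $K\setminus K_0$ is a smooth totally real
submanifold. If $f\in C(K)$ and $f|_{K_0}\in P(K_0)$, then $f\in P(K)$.
\end{itemize}

\subsection{Presentations}

Relators are cyclic words and need not be reduced. The complex of a
presentation has its $2$-cells attached along the words as they are written.

\begin{Def}
A presentation $\langle x_1,\dots,x_n\mid r_1,\dots,r_n\rangle$ is {\em
triangular} if, for each $i$, erasing the letters
$x_1^{\pm1},\dots,x_{i-1}^{\pm1}$ from $r_i$ leaves a cyclic word which freely
reduces to $x_i^{\pm1}$. A presentation is {\em subtriangular} if it is
obtained from a triangular one by omitting some, possibly none, of the
relators.
\end{Def}

A {\em ribbon presentation} is one of the form
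$$\langle x_1,\dots,x_n\mid x_i^{-1}w_i\,x_{p(i)}\,w_i^{-1},\ \ k<i\leq n\rangle ,$$
where $p(i)<i$ and the $w_i$ are arbitrary words. Its complex is a {\em ribbon
complex}. It is subtriangular, as one sees by adding the relators
$x_1,\dots,x_k$. The homotopy types of ribbon complexes are those of the
exteriors of systems of $k\geq 0$ disjoint ribbon disks in $B^4$. The minima of
the disks give the generators and the saddles give the relators (cf.
\cite{h2}).

An {\em AC move} inverts a relator, conjugates it, or multiplies it by another
relator. These moves preserve the homotopy type of the complex. The complex of
a presentation $3$-deforms to a point iff, after finitely many new generators
are added together with relators equal to them, AC moves transform the
presentation into $\langle x_1,\dots,x_n\mid x_1,\dots,x_n\rangle$ \cite{w}.

\subsection{Weinstein handlebodies}

Let $\phi$ be a strictly psh Morse exhaustion function. Its gradient, taken in
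the K\"ahler metric with potential $\phi$, is a Liouville field. Gradient lines
identify nearby regular levels as contact manifolds. The form $d^c\phi$
vanishes on every stable manifold, so critical points have index at most $2$.

Let $H_n$ be the $4$-ball with $n$ Weinstein $1$-handles. A Legendrian link
$\L\subset\bdy H_n$ determines a Weinstein domain $H_n(\L)$, obtained by
attaching $2$-handles along $\L$ (cf. \cite{g}). Its deformation class is
unchanged by Legendrian isotopy and by the Legendrian handle slides of
\cite{dg}. We need two results from \cite{ce1}.

\begin{itemize}
\item[(W1)] (Theorem 16.6.) A Weinstein domain diffeomorphic to $B^4$ is
deformation equivalent to the standard ball.

\item[(W2)] (Theorem 15.2.) Let $\mathfrak W$ be a Weinstein structure on the
closed unit ball of $\C^2$ which is homotopic to the standard one, and let
$\psi$ be its Morse function. After a diffeomorphism of the ball and a
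reparametrization of $\R$, the function $\psi$ is strictly psh, and the
Weinstein structure it defines is homotopic to $\mathfrak W$ with the function
held fixed.
\end{itemize}

\section{Triangular presentations}

Fix a Darboux cylinder $Q=\{r\leq1,\ |z|\leq1\}$ in $M=\bdy H_n$, disjoint from
the belt spheres. Fix a contact form on $M$ which equals $dz+r^2d\theta$ near
$Q$. Choose a Legendrian wedge of circles $Y=x_1\vee\dots\vee x_n\subset M$
such that $Y\cap Q$ consists of $2n$ radial segments in $\{z=0\}$ issuing from
the origin. We require that $x_i$ meets the $i$-th belt sphere transversely in
one point and misses the others.

Call a Legendrian link {\em adapted} if it satisfies the following conditions.
Outside $Q$ it is a union of small Reeb translates of the arcs
$x_i\setminus Q$. Near $\bdy Q$ these strands continue as horizontal radial
segments. No component lies in $Q$. Each oriented component of an adapted link
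spells a cyclic word in the letters $x_i^{\pm1}$.

\begin{Thm}\label{link}
Let $\langle x_1,\dots,x_n\mid r_1,\dots,r_n\rangle$ be triangular. There is an
adapted link $\L=\L_1\cup\dots\cup\L_n$ such that $\L_i$ spells exactly $r_i$,
with no cancellation, and $H_n(\L)$ is deformation equivalent to the standard
ball.
\end{Thm}

\begin{proof}
Close up the arcs $x_i\setminus Q$ by disjoint Legendrian arcs in $Q$. This
gives an adapted link in which $\L_i$ spells $x_i$. The handles cancel, so
(W1) applies. We modify this link by two moves. Both keep it adapted and
preserve the deformation class of $H_n(\L)$. The place where letters are
inserted in the word of $\L_i$ is specified by an arc $\beta$ of $\L_i\cap Q$.

\smallskip
{\em Inserting $x_j^{\epsilon}x_j^{-\epsilon}$, where $\epsilon=\pm1$.} Choose
a Legendrian arc $\gamma$ in the complement of the link as follows. It starts
next to $\beta$, runs inside $Q$ to $\bdy Q$, follows an unused Reeb translate
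of $x_j^{\epsilon}\setminus Q$, and stops shortly after reentering $Q$. Two
close Reeb translates of $\gamma$, joined by cusps at both ends, form a
Legendrian knot. Within a neighborhood of $\gamma$ this knot shrinks to a small
standard unknot. Take the connected sum of $\L_i$ with it near the initial
point of $\gamma$. The new link is Legendrian isotopic to the old one, and the
word of $\L_i$ has acquired the required pair of letters.

\smallskip
{\em Inserting $x_j^{\pm1}$, when $j\neq i$ and $\L_j$ spells $x_j$.} By a
Legendrian isotopy inside $Q$, bring a piece of $\beta$ next to $\L_j$. Then
slide $\L_i$ over $\L_j$. Outside a small ball in $Q$, the new component
consists of $\L_i$ and a Reeb translate of $\L_j$. Either sign can be obtained,
since a Legendrian Reidemeister I move reverses the direction in which $\beta$
passes $\L_j$.

\smallskip
By definition, $r_i$ is obtained from $x_i^{\pm1}$ by first inserting
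cancelling pairs and then inserting letters $x_j^{\pm1}$ with $j<i$. We treat
the components in the order $\L_n,\L_{n-1},\dots,\L_1$. When the turn of $\L_i$
comes, every $\L_j$ with $j<i$ still spells $x_j$. Hence the two moves give
$\L_i$ the word $r_i$, and they do not alter the words of the other components.
\end{proof}

\begin{Lem}\label{shrink}
Let $\L$ be an adapted link, and let $S$ be a disjoint union of circles
parametrizing it. There is a Legendrian isotopy $f_t:S\to M$,
$t\in[0,\infty)$, starting at $\L$ and converging uniformly to a map
$\pi:S\to Y$. The space obtained from $Y$ by attaching disks along $\pi$ is
homeomorphic to the complex of the presentation spelled by $\L$.
\end{Lem}

\begin{proof}
Put $s=e^{-t}$ and $\delta_s(r,\theta,z)=(sr,\theta,s^2z)$. This is a
contactomorphism. Inside $\delta_s(Q)$ take the tangle $\delta_s(\L\cap Q)$. A
strand of $\L\setminus Q$ is the time $c$ Reeb translate of some
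$x_j\setminus Q$. Replace it by the time $s^2c$ translate of
$x_j\setminus\delta_s(Q)$. These pieces fit together to form a smooth embedded
Legendrian link.

In the limit each arc of $\L\cap Q$ collapses to the vertex, and each remaining
open arc is mapped homeomorphically onto an open edge of $Y$. Collapsing
finitely many disjoint arcs in the boundary of a disk gives a disk again, which
proves the last assertion.
\end{proof}

\section{Surfaces with Legendrian levels}

Let $\phi$ be a real analytic strictly psh Morse exhaustion function of $\C^2$.
Let $a<b$ be such that $[a,b]$ contains no critical value, and put
$M=\{\phi=b\}$. Let $D\subset\{\phi\geq b\}$ be a finite disjoint union of
stable disks of critical points of index $2$, with $\bdy D\subset M$. These
disks are real analytic.

\begin{Thm}\label{collar}
Suppose that a Legendrian isotopy $f_t:S\to M$, $t\in[0,\infty)$, starts at
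$\bdy D$ and converges uniformly to a map $\pi$ into a Legendrian graph
$Y\subset M$. Then there is a compact set $K\subset\C^2$ with $P(K)=C(K)$ which
is homeomorphic to $Y\cup_\pi D$ and coincides with $D$ in $\{\phi>b\}$.
\end{Thm}

\begin{proof}
{\em Step 1: construction of $K$.} We first make the isotopy piecewise real
analytic. Put $g_0=f_0$. Suppose that $g_k:S\to M$ is a Legendrian embedding
with real analytic image, joined to $f_k$ by a Legendrian isotopy of $C^0$-size
less than $2^{-k}$. Follow that isotopy by $f_t$, $k\leq t\leq k+1$, and
reparametrize the concatenation over $[k,k+1]$. Extend it to a contact isotopy,
and approximate the contact Hamiltonian closely by a real analytic function.
Applying the new flow to $g_k$ defines $g_t$ for $k\leq t\leq k+1$. Linear
interpolation of the two Hamiltonians joins $g_{k+1}$ to $f_{k+1}$ by a
Legendrian isotopy of size less than $2^{-k-1}$, so the induction continues.
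The $g_t$ converge uniformly to $\pi$.

Identify $\{a\leq\phi\leq b\}$ with $M\times[a,b]$ along gradient lines. Let
$\tau:[0,\infty)\to(a,b]$ be a decreasing homeomorphism which is affine on each
interval $[k,k+1]$. Put
$$A=\{(g_t(u),\tau(t)):u\in S,\ t\geq0\},\qquad K=(Y\times\{a\})\cup A\cup D .$$
Then $K$ is homeomorphic to $Y\cup_\pi D$. From now on we write $Y$ for
$Y\times\{a\}$, and $K_c$ for $K\cap\{\phi=c\}$.

The surface $A$ is a union of real analytic pieces. Each piece extends slightly
past its ends to a surface which is transverse to the levels of $\phi$ and
meets them in Legendrian curves. Such a surface is totally real, because the
only complex line containing a nonzero Legendrian vector is the contact plane.
The disks $D$ are Lagrangian, hence also totally real.

\smallskip
{\em Step 2: an inequality.} Fix $c>a$ with $K_c\neq\emptyset$. Near $K_c$ we
have $K\cap\{\phi\leq c\}=\Sigma\cap\{\phi\leq c\}$, where $\Sigma$ is either
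$D$ or the extension of a piece of $A$. The function $(\phi-c)|_\Sigma$ extends
to a holomorphic function $w$ near $K_c$. We claim that in a small compact
neighborhood $N$ of $K_c$,
\begin{equation}\label{ineq}
w(z)\in\R\quad\Longrightarrow\quad \phi(z)\geq c+w(z),\ \text{ with equality only on }\Sigma .
\end{equation}

Suppose that $\Sigma=D$. Both $d^c\phi$ and $d^c\operatorname{Re}w$ vanish on
$TD$. Hence $\phi-c-\operatorname{Re}w$ vanishes along $D$ together with its
differential. This function is strictly psh and $D$ is totally real, so near
$D$ it is bounded below by a positive multiple of the squared distance to $D$.

Suppose that $\Sigma$ is the extension of a piece of $A$. For small real $t$,
the complex curve $\{w=t\}$ is the complexification of the Legendrian link
$\Sigma\cap\{\phi=c+t\}$. Along that link it is tangent to the contact planes.
So the restriction of $\phi-c-t$ to this curve vanishes on the link together
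with its differential. The restriction is strictly subharmonic, so its second
derivative normal to the link is positive, uniformly in $t$. This proves
\eqref{ineq}. In particular
\begin{equation}\label{omit}
w(z)\notin[0,\infty)\quad\text{for } z\in (N\cap\{\phi\leq c\})\setminus K_c .
\end{equation}

\smallskip
{\em Step 3: $K$ is polynomially convex.} Suppose that
$V=\widehat K\setminus K$ is not empty, and put $c=\sup_V\phi$. If $c\leq a$,
then the boundary of $V$ in $\widehat K$ lies in $Y$. By (P2) and (P3) we get
$V\subset\widehat Y=Y$, which is absurd. So $c>a$.

The supremum is not attained at a point $p\in V$. Otherwise the function
$\phi-\varepsilon|z-p|^2$, which is psh near $p$ for small $\varepsilon>0$,
would have a strict local maximum on $\widehat K$ at $p$, contrary to (P2).
Hence $\overline V$ meets $K_c$.

Take $N$ and $w$ from Step 2. The boundary in $\widehat K$ of
$V_N=V\cap\operatorname{int}N$ lies in $E_1\cup E_2$, where
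$$E_1=\overline V\cap\bdy N,\qquad E_2=K\cap N\cap\{\phi\leq c\}.$$
By \eqref{omit} the compact set $w(E_1)$ misses $[0,\infty)$. On $E_2$ we have
$w=\phi-c\leq0$. Choose $R$ large and $\delta>0$ small, so that $\phi$ has no
critical value in $(c-\delta,c)$ and
$$w(E_1)\subset T_1=\{\delta\leq|\zeta|\leq R,\ |\arg\zeta|\geq\delta\},
\qquad w(E_2)\subset[-R,0].$$
The set $T=T_1\cup[-R,0]$ has connected complement in $\C$.

Let $z\in V_N$ and $\zeta=w(z)$, and suppose that $|\zeta|<\delta$. By (P2)
there is a probability measure $\mu$ on $E_1\cup E_2$ which represents
evaluation at $z$ for all functions holomorphic near $N$. Then $w_*\mu$ is a
measure on $T$ which represents $\zeta$ for polynomials. So $\zeta\in T$, and
by \eqref{omit} we have $\zeta\in(-\delta,0)$.

By Mergelyan's theorem $\zeta$ is a peak point for $P(T)$, so $w_*\mu$ is the
point mass at $\zeta$. Therefore $\mu$ is carried by
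$E_2\cap\{w=\zeta\}\subset K_{c+\zeta}$, and $z$ lies in the hull of
$K_{c+\zeta}$. This set is a Legendrian link in a regular level, so it is
polynomially convex by (P3). We get $z\in K$, a contradiction.

Thus $|w|\geq\delta$ on $V_N$. But $\overline{V_N}$ meets $K_c$, where $w=0$.
This contradiction shows that $V$ is empty.

\smallskip
{\em Step 4: approximation.} Let $K'$ be the union of $Y$ and the links
$K_{\tau(k)}$, $k=0,1,2,\dots$. It is closed, and $K\setminus K'$ is a smooth
totally real surface. By (P4), $P(K)$ contains every continuous function which
vanishes on $K'$. Hence $K'$ is polynomially convex. The set $K'\setminus Y$ is
a smooth curve, so (P3) and (P4) give $P(K')=C(K')$. A further application of
(P4) gives $P(K)=C(K)$.
\end{proof}

\section{Main theorems}

Let $K$ be a finite $2$-complex topologically embedded in $\C^2$. A point of an
open $2$-cell is a {\em smooth point} if $K$ is a smooth surface in some
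neighborhood of it in $\C^2$.

\begin{Thm}\label{realize}
Let $X$ be the complex of a subtriangular presentation. Then $X$ is homotopy
equivalent to a polynomially convex domain in $\C^2$. Moreover $X$ is
homeomorphic to a set $K\subset\C^2$ with $P(K)=C(K)$ which has a smooth point
on each $2$-cell. In particular $C(X)$ has two generators.
\end{Thm}

\begin{proof}
Complete the presentation to a triangular one and take the link $\L$ of
Theorem~\ref{link}. Let $\L'\subset\L$ be the sublink which spells the relators
of $X$. Give $H_n(\L)$ a Morse function for which $H_n$ is the sublevel set at
$b$. Put all the $2$-handles along $\L'$ on the next critical level, and the
remaining $2$-handles higher up.

By (W2) we may assume that this function is a strictly psh function $\phi$ on
the unit ball. During a Weinstein homotopy with fixed function, the attaching
circles of the handles on a single critical level move by an isotopy. So Gray's
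theorem identifies $\{\phi=b\}$ with $\bdy H_n$ as a contact manifold, and
identifies the attaching link of the next critical level with $\L'$.

Take a smoothed maximum with a convex function of $|z|^2$ near the boundary of
the ball. This extends $\phi$ to a strictly psh exhaustion function of $\C^2$,
unchanged on the sublevel sets we use. Then approximate $\phi$ by a real
analytic function in the fine $C^\infty$ topology. By Gray's theorem again, the
identification above persists.

A sublevel set slightly above the handles along $\L'$ is a domain diffeomorphic
to $H_n(\L')$. It is homotopy equivalent to $X$, and it is polynomially convex
by (P1). For the second assertion, apply Theorem~\ref{collar} to the stable
disks of these handles and to the isotopy of $\L'$ given by Lemma~\ref{shrink}.
\end{proof}

We turn to the converse. The first lemma adapts an argument of Howie \cite{h1}.

\begin{Lem}\label{algebra}
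Let $Z$ be a connected subcomplex of a finite $2$-complex $L$ which $3$-deforms
to a point. Then the wedge of $Z$ with finitely many circles is homotopy
equivalent to a ribbon complex.
\end{Lem}

\begin{proof}
The union $Z'$ of $Z$ with the $1$-skeleton of $L$ is homotopy equivalent to a
wedge of $Z$ with circles. Collapse a maximal tree. We get presentations
$\langle x_1,\dots,x_n\mid r_1,\dots,r_n\rangle$ for $L$ and
$\langle x_1,\dots,x_n\mid r_{k+1},\dots,r_n\rangle$ for $Z'$. After adding the
same trivial generators and relators to both, we may assume that AC moves
transform $(r_1,\dots,r_n)$ into $(x_1,\dots,x_n)$.

Introduce generators $y_1,\dots,y_k$. Then $Z'$ is homotopy equivalent to the
complex of
$$\langle x_1,\dots,x_n,y_1,\dots,y_k\mid
r_1y_1^{-1},\dots,r_ky_k^{-1},r_{k+1},\dots,r_n\rangle .$$
Apply the same AC moves to these $n$ relators. When every $y_l$ is set equal to
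$1$, the $i$-th resulting relator becomes $x_i$. So it has the form
$x_iu_i^{-1}$, where $u_i$ is a product of factors $(wy_lw^{-1})^{\pm1}$.

For each such factor add a generator $z$ and the relator $z^{-1}wy_lw^{-1}$. AC
moves now replace each $u_i$ by a word in the new generators. Eliminate $x_i$
by means of the relator $x_iu_i^{-1}$. What remains has generators $y_l$ and
$z$, with one relator $z^{-1}w'y_lw'^{-1}$ for each $z$. This is a ribbon
presentation, and no step has changed the homotopy type.
\end{proof}

\begin{Lem}\label{cerf}
Let $\phi$ be a strictly psh Morse function on $\C^2$ which equals $C|z|^2$ at
infinity. The $2$-complex of a handle decomposition associated with $\phi$
$3$-deforms to a point.
\end{Lem}

\begin{proof}
The functions $(1-t)\phi+tC|z|^2$ are strictly psh, and they remain so after a
small generic perturbation of the path. No critical point of index $3$ or $4$
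occurs along the path. Hence the handle decomposition changes by isotopies, by
handle slides, and by births and deaths of pairs of indices $(0,1)$ or $(1,2)$.
Each of these changes the $2$-complex by a $3$-deformation. At $t=1$ there is a
single $0$-handle.
\end{proof}

\begin{Prop}\label{tame}
Let $K\subset\C^2$ be a topologically embedded finite $2$-complex with
$P(K)=C(K)$ and with a smooth point on each $2$-cell. Then $K$ is a subcomplex
of a finite $2$-complex which $3$-deforms to a point.
\end{Prop}

\begin{proof}
Since $P(K)=C(K)$, no open subset of $K$ is a complex curve. So each open
$2$-cell $\sigma$ contains a closed totally real disk $\Delta_\sigma$ consisting
of smooth points. Identify $\Delta_\sigma$ with the unit disk
$\{|u|\leq1\}\subset\R^2$. Take disjoint thin tubes
$T_\sigma=\Delta_\sigma\times D^2$ with $T_\sigma\cap K=\Delta_\sigma$. On
$T_\sigma$ let $d$ be the distance to the smooth surface $K$, and put
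$$v=d^2+\varepsilon\left(\tfrac12-|u|^2\right).$$
For small $\varepsilon>0$ this function is strictly psh near $\Delta_\sigma$.
Make the tubes thinner, so that $v$ is strictly psh on them and
$v<-\varepsilon/4$ on $\bdy\Delta_\sigma\times D^2$.

Let $\rho\geq0$ be as in (P1), with zero set $K$. Let $K\subset\{|z|<R\}$, and
put $\psi=C\rho+\eta(|z|^2-R^2)$. For $\eta>0$ small and $C$ large we have
$\psi<0$ on $K$ and $\psi>v$ on every $\bdy T_\sigma$. Let $\phi$ be a smoothing
of $\max(\psi,v)$ on the tubes, and let $\phi=\psi$ elsewhere. Modify $\phi$
far from $K$ and perturb it, so that it satisfies the hypothesis of
Lemma~\ref{cerf} and has $\varepsilon/4$ as a regular value. We can do this
keeping $\phi=v$ near the disks
$D_\sigma=\{|u|\leq\frac12\}\subset\Delta_\sigma$.

Put $H=\{\phi\leq\varepsilon/4\}$. Then
$K\cap\{\phi\geq\varepsilon/4\}=\bigcup D_\sigma$. The center of $D_\sigma$ is a
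critical point of index $2$, and $D_\sigma$ is its stable disk for a suitable
gradient-like field. Hence the $2$-complex $L$ of $\phi$ is obtained from the
$2$-complex $L_H$ of $H$ by attaching cells along the curves $\bdy D_\sigma$,
followed by further cells.

The set $K\setminus\bigcup\operatorname{int}D_\sigma$ lies in $H$ and
deformation retracts onto the $1$-skeleton $K^1$. Under this retraction
$\bdy D_\sigma$ becomes the attaching map of $\sigma$. Add to $L$ the mapping
cylinder of a cellular approximation $K^1\to L_H$ of the inclusion. Then
homotope the attaching maps of the cells $D_\sigma$ into $K^1$. Both operations
are $3$-deformations, and the resulting complex contains $K$. Now apply
Lemma~\ref{cerf}.
\end{proof}

\begin{Thm}\label{main}
Let $X$ be a finite connected complex, and let $X_m$ denote the wedge of $X$
with $m$ circles. The following are equivalent.
\begin{itemize}
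\item[(1)] Some $X_m$ is homotopy equivalent to the exterior of a system of
ribbon disks in $B^4$.
\item[(2)] Some $X_m$ is homotopy equivalent to a polynomially convex domain in
$\C^2$.
\item[(3)] Some $X_m$ is homotopy equivalent to a finite $2$-complex
$K\subset\C^2$ with $P(K)=C(K)$ which has a smooth point on each $2$-cell.
\end{itemize}
If (1) holds for a given $m$, then (2) and (3) hold for the same $m$.
\end{Thm}

\begin{proof}
Ribbon presentations are subtriangular. So Theorem~\ref{realize} shows that (1)
implies (2) and (3), with the same $m$.

Let $W$ be a polynomially convex domain, and write it as a sublevel set of a
function $\phi$ as in (P1). The $2$-complex of $W$ is a subcomplex of the
$2$-complex of $\phi$. Lemmas~\ref{cerf} and~\ref{algebra} then show that (2)
implies (1). Proposition~\ref{tame} and Lemma~\ref{algebra} show that (3)
implies (1).
\end{proof}

\begin{Cor}\label{aspherical}
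The following statements are equivalent.
\begin{itemize}
\item[(a)] The exterior of every system of ribbon disks in $B^4$ is aspherical.
\item[(b)] Every polynomially convex domain in $\C^2$ is aspherical.
\item[(c)] Every finite connected complex $X$ for which $C(X)$ has two
generators is aspherical.
\end{itemize}
\end{Cor}

\begin{proof}
A retract of an aspherical space is aspherical, so (a) implies (b) by
Theorem~\ref{main}. Let $X$ be as in (c). It embeds in $\C^2$ as a polynomially
convex neighborhood retract. By (P1) it has arbitrarily small neighborhoods
which are polynomially convex domains, and a small enough one retracts onto it.
So (b) implies (c). Finally (c) implies (a) by Theorem~\ref{realize}.
\end{proof}

\begin{Rem}
We do not know whether the circles can be omitted in the implications from (2)
and (3) to (1), nor whether the smooth points can be omitted in (3). No
smoothness is assumed in Corollary~\ref{aspherical}(c).
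\end{Rem}

\section{Examples}

\subsection{The dunce hat}

The presentation $\langle x\mid xxx^{-1}\rangle$ is triangular, and its complex
is the dunce hat. So the algebra of continuous functions on the dunce hat has
two generators, although this complex has no free edge.

\subsection{One relator}

Suppose that some generator has exponent sum $\pm1$ in the word $r$. Then
$\langle x_1,\dots,x_n\mid r\rangle$ is subtriangular: list that generator last
and add the other generators as relators.

Let $X$ be a one-relator complex with $H^2(X;\Z)=0$. The vector of exponent
sums is primitive, so an automorphism of the free group brings the relator to
the form above. Hence $X$ is homotopy equivalent to a polynomially convex
domain in $\C^2$. For one-relator complexes the homological condition is
therefore sufficient. For instance, the non-Hopfian group
$\langle s,x\mid sx^2s^{-1}x^{-3}\rangle$ is the fundamental group of such a
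domain.

\subsection{Knots}

Omitting one relator from a Wirtinger presentation of a knot gives a ribbon
presentation, whose complex is homotopy equivalent to the knot exterior. So
every knot exterior in $S^3$ has the homotopy type of a polynomially convex
domain in $\C^2$. For a nontrivial knot the fundamental group is not free, and
the domain is not a $1$-handlebody.

\subsection{The Poincar\'e spine}

Let $X$ be an acyclic finite $2$-complex such that $G=\pi_1X$ has a nontrivial
finite dimensional unitary representation. An example is the spine
$\langle x,y\mid x^3=y^5=(xy)^2\rangle$ of the punctured Poincar\'e sphere. We
claim that $X$ satisfies none of the conditions of Theorem~\ref{main}.

Otherwise some $X_m$ is homotopy equivalent to a ribbon complex, which has
$k=m$ by a count of Betti numbers. Then $G*F_m$ is normally generated by $m$
elements. Their exponent sums in the generators of $F_m$ form a unimodular
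matrix. By the theorem of Gerstenhaber and Rothaus \cite{gr}, every finite
dimensional unitary representation of $G$ extends to the quotient of $G*F_m$ by
these elements. That quotient is trivial, a contradiction. (This use of
\cite{gr} goes back to Gordon's work on ribbon concordance \cite{go}.)

In particular $X$ has no piecewise linear embedding in $\C^2$ on whose image
the polynomials are dense, although $H_2(X;B)=0$ for every abelian group $B$.

\begin{thebibliography}{OPW}

\bibitem[AN]{an} A. Andreotti and R. Narasimhan, {\em A topological property of
Runge pairs}, Ann. of Math. 76 (1962), 499--509.

\bibitem[CE1]{ce1} K. Cieliebak and Y. Eliashberg, {\em From Stein to Weinstein
and back}, AMS Colloquium Publications 59, 2012.

\bibitem[CE2]{ce2} K. Cieliebak and Y. Eliashberg, {\em The topology of
rationally and polynomially convex domains}, Invent. Math. 199 (2015),
215--238.

\bibitem[CET]{cet} J. Conway, J. Etnyre and B. Tosun, {\em Symplectic fillings,
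contact surgeries, and Lagrangian disks}, Int. Math. Res. Not. (2021),
6020--6050.

\bibitem[DG]{dg} F. Ding and H. Geiges, {\em Handle moves in contact surgery
diagrams}, J. Topol. 2 (2009), 105--122.

\bibitem[GR]{gr} M. Gerstenhaber and O. Rothaus, {\em The solution of sets of
equations in groups}, Proc. Nat. Acad. Sci. USA 48 (1962), 1531--1533.

\bibitem[G]{g} R. Gompf, {\em Handlebody construction of Stein surfaces}, Ann.
of Math. 148 (1998), 619--693.

\bibitem[Go]{go} C. McA. Gordon, {\em Ribbon concordance of knots in the
$3$-sphere}, Math. Ann. 257 (1981), 157--170.

\bibitem[H1]{h1} J. Howie, {\em Some remarks on a problem of J. H. C.
Whitehead}, Topology 22 (1983), 475--485.

\bibitem[H2]{h2} J. Howie, {\em On the asphericity of ribbon disc complements},
Trans. Amer. Math. Soc. 289 (1985), 281--302.

\bibitem[OPW]{opw} A. G. O'Farrell, K. J. Preskenis and D. Walsh, {\em
Holomorphic approximation in Lipschitz norms}, Contemp. Math. 32 (1984),
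187--194.

\bibitem[Ro]{ro} J.-P. Rosay, {\em Polynomial convexity and Rossi's local
maximum principle}, Michigan Math. J. 54 (2006), 427--438.

\bibitem[Ru]{ru} W. Rudin, {\em Peak-interpolation sets of class $C^1$},
Pacific J. Math. 75 (1978), 267--279.

\bibitem[St]{st} E. L. Stout, {\em Polynomial convexity}, Progress in
Mathematics 261, Birkh\"auser, 2007.

\bibitem[VZ]{vz} D. G. Vodovoz and M. G. Zaidenberg, {\em On the number of
generators in the algebra of continuous functions}, Math. Notes 10 (1971),
746--748.

\bibitem[W]{w} P. Wright, {\em Group presentations and formal deformations},
Trans. Amer. Math. Soc. 208 (1975), 161--169.

\end{thebibliography}

\end{document}
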